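\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ho}{\mathscr{H}_{\bullet}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bGW}{\mathbf{GW}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Hom}{Hom}
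\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ar}{Ar}

\begin{document}

\title[Grassmannian models over arbitrary bases]
{Grassmannian models for hermitian $K$-theory over arbitrary base schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Grassmannian of symmetric bilinear forms represents the higher
Grothendieck-Witt groups in the $\A^1$-homotopy category over every regular
noetherian scheme, and over non-noetherian bases such as valuation rings, with no
condition on $2$. For the cdh topology, the same space represents homotopy hermitian
$K$-theory over every quasi-compact quasi-separated scheme. This extends a theorem of
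Schlichting and Tripathi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rings in this article are commutative, and schemes are quasi-compact and
quasi-separated. For a scheme $S$, let $\Ho(S)$ be the homotopy category of pointed
$\A^1$-invariant Nisnevich sheaves on smooth $S$-schemes \cite{MV},
\cite[Appendix C]{Hoy}. Let $GW_i(X)=\pi_iGW(X)$ be the higher Grothendieck-Witt
groups of $X$. For affine $X$, the space $GW(X)$ is the group completion of the
groupoid of inner product spaces, that is, of vector bundles with a non-degenerate
symmetric bilinear form. Write $H=\langle 1,-1\rangle$ and $O=\colim_nO(H^n)$.
Schlichting and Tripathi \cite[Theorem 1.1]{ST} proved the hermitian counterpart of
Morel and Voevodsky's description of algebraic $K$-theory by a Grassmannian. If $S$ is
regular, noetherian, of finite Krull dimension, and $2$ is invertible on $S$, then
\begin{equation}\label{eq:ST}
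GW_i(X)\cong[X_+\wedge S^i,\Z\times GrO_\bullet]_{\Ho(S)}
\cong[X_+\wedge S^i,\Z\times B_{et}O]_{\Ho(S)}
\end{equation}
for $X$ smooth over $S$. Here $GrO_\bullet$ is the colimit of the schemes of
non-degenerate subbundles of rank $2n$ in $H^n\perp H^n$.

Our aim is to remove the four hypotheses on $S$. The two spaces in \eqref{eq:ST} have
to be modified first, since their maps to $GW$ cease to be equivalences as soon as $S$
has a point of characteristic $2$ (Proposition \ref{prop:fail}). For a vector bundle
$V$, let $GrS_d(V)$ be the smooth scheme of pairs $(E,\ffi)$, where $E\subset V$ is a
subbundle of rank $d$ and $\ffi$ is \emph{any} non-degenerate symmetric bilinear form
on $E$. Put
$$GrS_\bullet=\colim_nGrS_{2n}(H^n\oplus H^n),$$
with transition maps $E\mapsto H\perp E$. We also replace the \'etale classifying
space by $B_{fppf}O=\colim_nB_{fppf}O(H^n)$. This changes nothing when $2$ is
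invertible, because the groups $O(H^n)$ are then smooth.

Call a ring \emph{c-regular} if it is coherent and each of its local rings has finite
weak global dimension. Call a scheme $S$ \emph{stably regular} if $R$ is c-regular for
every smooth affine $S$-scheme $\Spec R$. All regular noetherian schemes are stably
regular. So are smooth schemes over Pr\"ufer domains, for instance over valuation
rings of any rank or over the ring of all algebraic integers (Lemma
\ref{lem:examples}).

\begin{theorem}\label{thm:main}
Let $S$ be a stably regular scheme, for example any regular noetherian scheme. For
every smooth $S$-scheme $X$ and every $i\geq0$ there are natural isomorphisms
$$GW_i(X)\cong[X_+\wedge S^i,\Z\times GrS_\bullet]_{\Ho(S)}
\cong[X_+\wedge S^i,\Z\times B_{fppf}O]_{\Ho(S)}.$$
\end{theorem}

On singular schemes $GW$ is not homotopy invariant: consider the discriminant of
$\langle1+\varepsilon t\rangle$ over $\mathbb{F}_2[\varepsilon,t]/(\varepsilon^2)$.
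Its homotopy invariant version is the theory $KQ$ of Calm\`es, Harpaz and Nardin
\cite{CHN}, the hermitian analogue of $KH$. Let $\Ho^{cdh}(S)$ be the homotopy
category of pointed $\A^1$-invariant cdh sheaves on finitely presented $S$-schemes.
The next theorem has no hypothesis on $S$.

\begin{theorem}\label{thm:cdh}
Let $S$ be any scheme. On finitely presented $S$-schemes $X$, the presheaf
$\Omega^\infty KQ$ is the cdh sheafification of $GW$, and for $i\geq 0$ there are
natural isomorphisms
$$KQ_i(X)\cong[X_+\wedge S^i,\Z\times GrS_\bullet]_{\Ho^{cdh}(S)}
\cong[X_+\wedge S^i,\Z\times B_{fppf}O]_{\Ho^{cdh}(S)}.$$
If $X$ is stably regular, these groups are $GW_i(X)$.
\end{theorem}

As in \cite{MV} and \cite{ST}, one has to do two things: construct an $\A^1$-weak
equivalence from the geometric model to $GW$, and show that $GW$ is homotopy invariant
and satisfies descent. The first is essentially known. Hoyois, Jelisiejew, Nardin and
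Yakerson \cite{HJNY} give a Hilbert scheme model for the motivic homotopy type of $GW$
without inverting $2$, and they observe that their orthogonal Grassmannian models even
forms instead of symmetric ones. Sections \ref{sec:Gr} and \ref{sec:maps} are a
variant of this known step, included with proofs. Nisnevich descent is proved in
\cite{CHN}; see also \cite{HL}.

The problem is homotopy invariance in residue characteristic $2$. There $GW$ is
governed by genuine symmetric $L$-theory $\bL^g$, which differs from homotopy
symmetric $L$-theory $\bL^s$. The latter is homotopy invariant on regular noetherian
schemes of finite dimension \cite[Theorem 6.3.1]{CHN}. For a regular noetherian ring
of dimension $d$, the two theories agree in degrees $\geq d-1$ \cite[\S1.3]{CDH3}.
Schlichting \cite{Sch} obtained agreement in degrees $\geq-1$, and hence homotopy
invariance of $GW$, for finite dimensional regular noetherian rings whose local rings
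of mixed characteristic $(0,2)$ are flat with regular closed fibre over a discrete
valuation ring. Over such bases Theorem \ref{thm:main} follows in essence from
\cite{Sch} and \cite{HJNY}. More recently, in work on a conjecture of Quillen in
dimension four, Li \cite[Part III]{Li} has compared the two theories over noetherian
regular local rings which may be ramified. Theorem \ref{thm:cdh} requires homotopy
invariance over non-noetherian valuation rings, even when $S$ is a field. We deduce
both of the above theorems from the following one.

\begin{theorem}\label{thm:rings}
Let $R$ be a c-regular ring.
\begin{enumerate}
\item The fibre of $\bL^g(R)\to\bL^s(R)$ has trivial homotopy groups in degrees
$\geq-2$, and in degrees $\geq-3$ if $2$ is not a zero divisor in $R$.
\item If $R[t]$ is also c-regular, then $\bL^s(R)\to\bL^s(R[t])$ and
$GW(R)\to GW(R[t])$ are equivalences.
\item If $\Spec R$ is stably regular, then evaluation at the standard simplicial
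$R$-algebra $\Delta R$ gives equivalences
$$(\uZ\times GrS_\bullet)(\Delta R)\simeq(\uZ\times B_{fppf}O)(\Delta R)\simeq GW(R).$$
\end{enumerate}
\end{theorem}

The bounds in (1) are those found in \cite{Sch}. We prove (1) by one surgery, using a
bound on the flat dimension of the Frobenius that goes back to Kunz \cite{Kunz} and
Peskine-Szpiro \cite{PS}. Surgery and a grade bound for the Frobenius are also the
ingredients of Li's lifting theorem for classes with supports, and we claim no
priority for the noetherian case of (1). For (2) we follow \cite{CHN} in passing from
d\'evissage to homotopy invariance through the projective line. The d\'evissage is
modelled on \cite{QSS}, \cite{BW} and \cite{CDH3}. The new point is that filtering by
grade instead of codimension removes the need for generic points, modules of finite
length and a bound on the dimension. The passage from valuation rings to Theorem
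\ref{thm:cdh} follows the proof by Kelly and Morrow \cite{KM} of the corresponding
theorem of Kerz, Strunk and Tamme \cite{KST} for $K$-theory.

Schlichting and Tripathi also describe the shifted spaces $GW^n$, $0\leq n\leq3$, and
their loop spaces. Five more of their eight descriptions carry over.

\begin{theorem}\label{thm:shifts}
Let $S$ be stably regular. On smooth $S$-schemes, the presheaves $GW^n$ for $n\leq2$
and $\Omega_{S^1}GW^3$ are $\A^1$-invariant Nisnevich sheaves, and in $\Ho(S)$ we have
$$GW^1\cong Sp/GL,\qquad GW^2\cong\Z\times BSp,$$
$$\Omega_{S^1}GW^1\cong(GL/O)_{fppf},\qquad\Omega_{S^1}GW^2\cong Sp,\qquad
\Omega_{S^1}GW^3\cong GL/Sp.$$
\end{theorem}

For earlier work on the symplectic model see \cite{PW} and, over $\Z$, \cite{KR}. We
do not extend the remaining two descriptions, those of $GW^3$ and $\Omega_{S^1}GW^0$.

\section{Grassmannians of symmetric forms}\label{sec:Gr}

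Presheaves take values in spaces, groupoids are identified with their nerves, and
limits and colimits of spaces are homotopy limits and colimits. For a ring $R$ put
$\Delta^nR=R[T_0,\dots,T_n]/(\sum T_i-1)$. For a presheaf $F$, let $F(\Delta R)$ be
the realization of $n\mapsto F(\Delta^nR)$. The functor $F\mapsto F(\Delta R)$
preserves colimits and finite products, and it turns naive $\A^1$-homotopies into
homotopies \cite[Appendix A]{ST}.

We call a map of presheaves a \emph{$\Delta$-equivalence} if it is an equivalence at
$\Delta R$ for every $R$. A pointed $\Delta$-equivalence is an isomorphism in $\Ho(S)$
and in $\Ho^{cdh}(S)$. Indeed, $F\to|F(\Delta^\bullet\times-)|$ is an $\A^1$-weak
equivalence, and a map which is an equivalence on affine schemes is a Zariski local
equivalence.

\begin{definition}
Let $\cS(X)$ be the groupoid of inner product spaces over $X$, and $\cS_d(X)$ the
subgroupoid of those of rank $d$. Put $\cS_\bullet=\colim_n\cS_{2n}$ with transition
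maps $E\mapsto H\perp E$. For a vector bundle $V$ on $S$, let $GrS_d(V)(X)$ be the set
of pairs $(E,\ffi)$ in which $E\subset V_X$ is locally a direct summand of rank $d$
and $\ffi$ is an inner product on $E$.
\end{definition}

The presheaf $GrS_d(V)$ is a smooth $S$-scheme, as it is open in the vector bundle of
symmetric bilinear forms on the tautological bundle over $Gr_d(V)$. In the transition
maps of $GrS_\bullet$, the new summand $H$ is placed in the first factor of
$H^{n+1}\oplus H^{n+1}$. By cofinality,
$GrS_\bullet=\colim_nGrS_{2n}(H^n\oplus H^\infty)$. The term $n=0$ is the base point.
Restricting the ambient form defines an inclusion $GrO_\bullet\subset GrS_\bullet$.

\begin{lemma}\label{lem:GrS}
The map $GrS_\bullet\to\cS_\bullet$ which forgets the embedding is a
$\Delta$-equivalence.
\end{lemma}

\begin{proof}
It is enough to treat $GrS_d(\mathcal{O}^\infty)\to\cS_d$. The target is a colimit of
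affine schemes, and colimits of presheaves are stable under base change. So it is
enough to treat the base change along a map $\Spec A\to\cS_d$, given by some
$(E,\ffi)$. This base change is the presheaf over $\Spec A$ which sends an $A$-algebra
$B$ to the set of split injections $f:E_B\to B^\infty$.

Choose a split injection $e:E\to A^m\subset A^\infty$, and let $\sigma$ shift the
coordinates of $A^\infty$ by $m$ places. The maps
$$(1-t)f+t\sigma f\qquad\text{and}\qquad(1-t)\sigma f+te$$
are injective over every residue field of $B[t]$. For the first one, this holds because
a non-zero polynomial in $\sigma$ is injective. For the second, it holds because
$\sigma f$ and $e$ use disjoint sets of coordinates. Both maps are therefore split
injective. They give a naive $\A^1$-contraction of our presheaf onto the section $e$.
\end{proof}

\section{The fppf classifying space}

By fppf descent for vector bundles, $B_{fppf}O(H^n)$ is the full subgroupoid of
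$\cS_{2n}$ consisting of the spaces which are fppf locally isometric to $H^n$. In
characteristic $2$ it omits the alternating forms. This difference disappears in the
colimit.

\begin{lemma}\label{lem:fppf}
The map $B_{fppf}O\to\cS_\bullet$ is an equivalence of presheaves.
\end{lemma}

\begin{proof}
We show that $H\perp-:\cS_{2n}\to\cS_{2n+2}$ factors through $B_{fppf}O(H^{n+1})$. Let
$E$ have rank $2n$ over a local ring. Over the residue field, $H\perp E$ is not
alternating, so it has an orthogonal basis \cite[\S1]{EKM}. Lifting this basis and
applying the Gram-Schmidt process diagonalizes $H\perp E$. Thus over any scheme
$H\perp E$ is Zariski locally a diagonal form with unit entries. Adjoining square
roots of these entries and of $-1$ is a finite free extension, over which
$H\perp E\cong\langle1,\dots,1\rangle\cong H^{n+1}$.
\end{proof}

\section{The Grothendieck-Witt space}\label{sec:GW}

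We use the Poincar\'e categories of \cite{CDH1}, \cite{CDH2}, with homological
grading. A Poincar\'e category $(\cC,Q)$ has a duality $D$, shifts
$Q^{[n]}=\Sigma^nQ$, a connective $K$-theory spectrum $\bK(\cC)$, and spectra
$\bGW(\cC,Q)$ and $\bL(\cC,Q)$. We need the following four facts from these papers.

\begin{itemize}
\item[(F1)] There are natural fibre sequences
$$\bK(\cC)_{hC_2}\to\bGW(\cC,Q)\to\bL(\cC,Q),$$
$$\bGW(\cC,Q)\to\bK(\cC)\to\bGW(\cC,Q^{[1]}).$$
In the first, the $C_2$-action depends only on the duality. In the second, the maps
are the forgetful and the hyperbolic map.

\item[(F2)] The group $L_n(\cC,Q)=\pi_n\bL(\cC,Q)$ is the cobordism group of
$n$-dimensional Poincar\'e objects. These are pairs $(x,q)$ where
$q\in\Omega^{\infty+n}Q(x)$ induces an equivalence $x\simeq Dx[-n]$. The class of
$(x,q)$ vanishes exactly when $(x,q)$ has a Lagrangian. We have
$\bL(\cC,Q^{[1]})\simeq\Sigma\bL(\cC,Q)$. The functor $\bL$ preserves filtered
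colimits and sends Poincar\'e-Verdier sequences to fibre sequences. A thick
subcategory $\cC'$ stable under $D$ gives such a sequence $\cC'\to\cC\to\cC/\cC'$,
where the quotient carries the left Kan extension of $Q$.

\item[(F3)] (Surgery.) Let $(x,q)$ be an $n$-dimensional Poincar\'e object and
$f:w\to x$ a map with a null-homotopy of $f^*q$. Put
$\chi=\fib(x\simeq Dx[-n]\to Dw[-n])$. Then $f$ lifts to $\chi$, and
$x'=\cofib(w\to\chi)$ carries a Poincar\'e form $q'$ such that
$q|_\chi\simeq q'|_\chi$ and $[x,q]=[x',q']$ in $L_n(\cC,Q)$.

\item[(F4)] The category $\Ar(\cC)$ of arrows has the Poincar\'e structure
$Q_{met}(z\to x)=\fib(Q(x)\to Q(z))$, for which the dual of $z\to x$ is
$\fib(Dx\to Dz)\to Dx$. Its $L$-theory vanishes. The functor $(z\to x)\mapsto x$ is a
split Poincar\'e-Verdier projection onto $(\cC,Q)$, and such projections are stable
under pull-back.
\end{itemize}

On the category $\Perf(X)$ of perfect complexes we have the homotopy symmetric
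structure $Q^s(P)=\map(P\otimes P,\mathcal{O}_X)^{hC_2}$ and the genuine symmetric
structure $Q^g$ \cite{CHN}. They have the same duality. For $X=\Spec R$, the latter is
defined by the fibre sequence
\begin{equation}\label{eq:Qg}
Q^g(P)\to Q^s(P)\to\map_R(P,N),\qquad N=\tau_{\leq-1}R^{tC_2},
\end{equation}
where $R^{tC_2}$ is an $R$-module through the Tate valued Frobenius. For an
$R/2$-module $M$, let $F_*M$ denote $M$ with $r\in R$ acting as $r^2$. Let ${}_2R$ be
the ideal of elements killed by $2$. For $j\leq-1$ we then have
\begin{equation}\label{eq:Tate}
H_jN=F_*({}_2R)\quad(j\text{ odd}),\qquad H_jN=F_*(R/2)\quad(j\text{ even}).
\end{equation}

\begin{definition}
Put $GW^n(X)=\Omega^\infty\bGW(\Perf(X),(Q^g)^{[n]})$ and $GW=GW^0$. Write $\bL^g(X)$
and $\bL^s(X)$ for the $L$-theory of $Q^g$ and $Q^s$, and $\bGW^s(X)$ for
$\bGW(\Perf(X),Q^s)$.
\end{definition}

For divisorial $X$, the space $GW(X)$ is the Grothendieck-Witt space of the exact
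category of vector bundles, which is the definition used in \cite{ST}; see
\cite[\S4.6]{CHN}. We need three more facts.

\begin{itemize}
\item[(F5)] The natural map of $E_\infty$-monoids $\cS(X)\to GW(X)$ is a group
completion for affine $X$. Likewise, $GW^2(X)$ is then the group completion of the
groupoid of non-degenerate alternating forms \cite{HS}; see also \cite[\S1]{HL}.

\item[(F6)] The presheaves $GW^n$ are Nisnevich sheaves \cite[Corollary 4.4.2]{CHN}.
This is proved there for the Karoubi-localizing spectra, which have the same infinite
loop spaces.

\item[(F7)] Let $p:\PP^1_R\to\Spec R$ be the projection and $\rho(E)=Rp_*E(-1)$. Then
$$(\Perf(R),Q^s)\xrightarrow{p^*}(\Perf(\PP^1_R),Q^s)
\xrightarrow{\rho}(\Perf(R),(Q^s)^{[-1]})$$
is a split Poincar\'e-Verdier sequence \cite[Proposition 6.2.1]{CHN}. Restriction from
$\PP^1_R$ to $\A^1_R$ is a Poincar\'e-Verdier projection for $Q^s$ up to idempotent
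completion \cite[Proposition 4.2.8]{CHN}.
\end{itemize}

\section{The maps $GrS_\bullet\to B_{fppf}O\to GW$}\label{sec:maps}

Let $\uZ$ be the constant sheaf and $\widetilde{GW}$ the fibre of the rank
$GW\to\uZ$. The section $r\mapsto r\langle1\rangle$ and the addition in $GW$ give an
equivalence $\uZ\times\widetilde{GW}\simeq GW$. Since $GW$ is group-like, $\cS\to GW$
extends to the telescope of $H\perp-:\cS\to\cS$. On the part of virtual rank zero this
extension is a map
$$\cS_\bullet\to\widetilde{GW},\qquad E\mapsto[E]-n[H]\quad(E\in\cS_{2n}).$$
Together with Lemma \ref{lem:fppf}, this defines pointed maps
\begin{equation}\label{eq:maps}
\uZ\times GrS_\bullet\to\uZ\times B_{fppf}O\to GW.
\end{equation}

\begin{proposition}[compare \cite{HJNY}]\label{prop:Delta}
The maps \eqref{eq:maps} are $\Delta$-equivalences.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:GrS} and \ref{lem:fppf} we only have to consider
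$\cS_\bullet\to\widetilde{GW}$. Let $M$ be the $E_\infty$-monoid $\cS(\Delta R)$.
Group completion commutes with realization, so $M^{gp}=GW(\Delta R)$ by (F5). As
$\uZ(\Delta^nR)=\uZ(R)$ for all $n$, it suffices to show that the telescope of
$H\perp-:M\to M$ is $M^{gp}$. By the group completion theorem in the form
\cite[Proposition 5.1]{BEH}, this follows from two conditions:
\begin{itemize}
\item[(a)] every element of $\pi_0M$ is a summand of a multiple of $H$;
\item[(b)] the cyclic permutation of $H^3$ is trivial in $\pi_1(M,H^3)$.
\end{itemize}

For a projective module $P$, let $h(P)$ be the hyperbolic space on $P\oplus P^*$. If
$(E,\ffi)$ is an inner product space, the substitution $(x,y)\mapsto(x+y,y)$ turns
$\ffi\perp-\ffi$ into the value at $t=1$ of the non-degenerate form
$$\begin{pmatrix}t\ffi&\ffi\\ \ffi&0\end{pmatrix}.$$
Its value at $t=0$ is isometric to $h(E)$. So $\ffi\perp-\ffi$ and $h(E)$ agree in
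$\pi_0M$, and in particular $H$ and $h(R)$ do. Choosing $E'$ with
$E\oplus E'\cong R^m$ proves (a).

Condition (b) depends only on the component of $H$, so we may replace $H$ by $h(R)$.
The cyclic permutation of $h(R)^3=h(R^3)$ is $h(\gamma)$ for a matrix
$\gamma\in SL_3(\Z)$. This matrix is a product of elementary matrices, so an element
of $SL_3(\Z[t])$ connects it to the identity. This proves (b).
\end{proof}

\section{Setting up the proof of Theorem \ref{thm:rings}}

Let $R$ be c-regular. A finitely presented $R$-module has finitely presented syzygies.
The loci where these are locally free form an increasing open cover of $\Spec R$, so
the module has a finite resolution by finitely generated projective modules. Hence
$\Perf(R)$ has a bounded t-structure whose heart is the category of finitely presented
modules. The local rings of $R$ are domains \cite[\S4.2]{Glaz}.

\begin{lemma}\label{lem:examples}
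Regular noetherian schemes and smooth schemes over Pr\"ufer domains are stably
regular.
\end{lemma}

\begin{proof}
The first case is clear. Let $A$ be smooth over a Pr\"ufer domain $V$. Finitely
presented $V$-algebras are coherent \cite[\S7.3]{Glaz}. For $A$-modules $M,M'$ we have
$M\otimes^L_AM'\simeq(M\otimes^L_VM')\otimes^L_{A\otimes_VA}A$. Now $V$ has weak
dimension at most $1$, and $A$ has finite projective dimension over $A\otimes_VA$
because the diagonal is a regular immersion. So $A$ has finite weak dimension.
\end{proof}

The next two lemmas hold the commutative algebra needed for parts (1) and (2) of
Theorem \ref{thm:rings}, respectively. Both rest on the acyclicity criterion, which is
recalled with the notion of grade in Appendix \ref{app}.

\begin{lemma}\label{lem:Frob}
Let $R$ be c-regular. Then $F_*({}_2R)$ is flat, and $F_*(R/2)$ has flat dimension at
most $1$.
\end{lemma}

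\begin{proof}
The functor $F_*$ commutes with localization, so we may assume that $R$ is a local
domain in which $2$ is not a unit. If $2=0$, put $e=0$; then ${}_2R=R/2=R$. Otherwise
put $e=1$; then ${}_2R=0$. In either case $R/2$ has projective dimension $e$, and it
suffices to show that $F_*(R/2)$ has flat dimension at most $e$.

Let $P$ be a finite free resolution of a finitely presented module $M$. The complex
$\cdots\to P_{e+1}/2\to P_e/2$ of free $R/2$-modules is exact in degrees $>e$. Squaring
all entries of its matrices squares all their minors, and so does not change the
vanishing loci of the ideals of minors. By Theorem \ref{thm:BE} for the ring $R/2$,
the new complex is again exact in degrees $>e$. This new complex is the part of
$P\otimes_RF_*(R/2)$ in degrees $\geq e$. Thus $\Tor^R_i(M,F_*(R/2))=0$ for $i>e$.
Every module is a filtered colimit of finitely presented ones, so the lemma follows.
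\end{proof}

We call a closed subset of $\Spec R$ \emph{constructible} if it is defined by a
finitely generated ideal. The support of a finitely presented module is of this kind.

\begin{lemma}\label{lem:Ext}
Let $R$ be c-regular, let $Z$ be a constructible closed subset, and let $M$ be a
finitely presented module with support in $Z$.
\begin{enumerate}
\item $\Ext^i_R(M,R)=0$ for $i<\grade Z$.
\item The support of $\Ext^i_R(M,R)$ has grade at least $i$.
\item If $\fp\in Z$, then $\grade Z$ is at most the weak dimension of $R_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=V(I)$ with $I$ finitely generated. A power of $I$ kills $M$, so
$\RHom(M,R)=\RHom(M,R\Gamma_ZR)$. This gives (1).

In (2) we may assume $i\geq1$. Passing to a finite cover by principal open sets, we
may also assume that $M$ has a finite free resolution $(P,d)$. We use the notation of
Theorem \ref{thm:BE}. By exactness, $d_i$ has rank $r_i$ over the fraction field of
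each $R_\fp$. If $\fp\notin Z_i$, then some $r_i$-minor of $d_i$ is a unit at $\fp$.
The cokernel of $d_i$ is then free at $\fp$, and $\Ext^i_R(M,R)_\fp=0$. So the support
of $\Ext^i_R(M,R)$ lies in $Z_i$, which has grade at least $i$.

For (3), let $e$ be the length of a minimal free resolution of $(R/I)_\fp\neq0$. Then
$e$ is at most the weak dimension of $R_\fp$, and $\Ext^e_R(R/I,R)_\fp\neq0$ by
Nakayama's lemma. Now apply (1).
\end{proof}

\section{Surgery and the comparison of $\bL^g$ with $\bL^s$}

In this section $R$ is c-regular and $N$ is the complex in \eqref{eq:Qg}. The
obstruction to making a homotopy symmetric form genuine is a map into a shift of $N$.
The next lemma shows that this map has the shape needed to remove it by surgery.

\begin{lemma}\label{lem:factor}
Let $P\in\Perf(R)$ and $m\in\Z$. Every map $v:P\to N[-m]$ factors through a bounded
complex $Y$ of finitely generated free modules concentrated in degrees $\leq-m-1$ and
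satisfying $Y[\frac12]\simeq0$.
\end{lemma}

\begin{proof}
After shifting we may assume $m=0$. As $P$ is bounded below, $v$ factors through
$N'=\tau_{\geq-k}N$ for some $k\geq1$. By \eqref{eq:Tate} and Lemma \ref{lem:Frob},
the module $H_jN'$ has flat dimension at most $-1-j$ for $-k\leq j\leq-1$. Hence $N'$
has Tor-amplitude in $[-k,-1]$, and it is represented by a complex of flat modules in
these degrees.

The finitely many homology modules of $N'$ are killed by $2$, so some power $2^a$ is
null-homotopic on $N'$. Let $C=\fib(2^a:R\to R)$, a complex in degrees $0$ and $-1$.
Then $C\otimes N'\to N'$ has a section, and $v$ lifts to $P\to C\otimes N'$. By Lemma
\ref{lem:Lazard}, the adjoint $DC\otimes P\to N'$ factors through a bounded complex
$Y'$ of finitely generated free modules in degrees $\leq-1$. Take $Y=C\otimes Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings} (1)]
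Pull back the projection $(\Ar(\Perf R),Q^s_{met})\to(\Perf R,Q^s)$ along
$(\Perf R,Q^g)\to(\Perf R,Q^s)$. The result is $\Ar(\Perf R)$ with the Poincar\'e
structure
$$Q(P\to P')=\fib\bigl(Q^g(P')\to Q^s(P)\bigr).$$
The two projections have the same kernel. By (F2) and (F4), it follows that
$\bL(\Ar(\Perf R),Q)$ is the fibre of $\bL^g(R)\to\bL^s(R)$. From \eqref{eq:Qg} we get
a fibre sequence
\begin{equation}\label{eq:obstruction}
Q^g_{met}\to Q\to\Lambda,\qquad\Lambda(P\to P')=\map_R(P,N[-1]).
\end{equation}
The functor $\Lambda$ is exact, and $Q^g_{met}$ and $Q$ have the same duality.

Let $n\geq-2$, or let $n=-3$ and assume that $2$ is not a zero divisor. Put $m=n+1$.
Let $(x,q)$ be an $n$-dimensional Poincar\'e object for $Q$, with $x=(P\to P')$. We
must show that its class vanishes. The image of $q$ in $\pi_n\Lambda(x)$ is a map
$v:P\to N[-m]$. Factor it through $Y$ as in Lemma \ref{lem:factor}, and put
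$y=(Y\to0)$. We obtain a map $x\to y$ such that $v$ comes from $\pi_n\Lambda(y)$. By
(F4),
$$w:=Dy[-n]=(W\to0),\qquad W=DY[-m].$$
The complex $W$ is concentrated in degrees $\geq1$, and $W[\frac12]\simeq0$. Let
$f:w\to Dx[-n]\simeq x$ be the dual of $x\to y$.

The class of $f^*q$ lies in
$$\pi_nQ(w)=\pi_mQ^s(W)=\pi_m\bigl(\map_R(W\otimes W,R)^{hC_2}\bigr).$$
Since $W\otimes W$ is $2$-connective, this group vanishes for $m\geq-1$. For $m=-2$ it
is a subgroup of $\Hom_R(H_1W\otimes H_1W,R)$. This also vanishes, because $H_1W$ is
$2$-power torsion and in this case ${}_2R=0$. So we can do surgery along $f$.

By (F3) we obtain a Poincar\'e object $(x',q')$ in the class of $(x,q)$, where
$$\chi=\fib(x\to y),\qquad x'=\cofib(w\to\chi).$$
Let $v'\in\pi_n\Lambda(x')$ be the image of $q'$. We have $v'|_\chi=v|_\chi$, and this
is zero because $v$ comes from $y$. Therefore $v'$ comes from
$$\pi_n\Lambda(w[1])=\pi_0\map_R(W[1],N[-m]).$$
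This group is zero, since $W[1]$ is $2$-connective while the homology of $N[-m]$ lies
in degrees $\leq-m-1\leq1$. Thus $v'=0$. By \eqref{eq:obstruction}, $(x',q')$ lifts to
a Poincar\'e object for $Q^g_{met}$, and its class is zero by (F4).
\end{proof}

\section{D\'evissage and the end of the proof of Theorem \ref{thm:rings}}

In this section $R$ and $R[t]$ are c-regular. Let $\cN$ be the kernel of
$\Perf(\PP^1_R)\to\Perf(R[t])$, and let $s=t^{-1}$. Restriction to the other chart
identifies $\cN$, together with $Q^s$, with the category of perfect $R[s]$-complexes
which become acyclic on inverting $s$. So $\cN$ has a bounded t-structure, whose heart
consists of the finitely presented $R[s]$-modules killed by a power of $s$. The
duality of $\cN$ is $R[s]$-linear. Write $\cP=\Perf(R)$. The functor $\rho$ of (F7)
restricts to a Poincar\'e functor
$$U:(\cN,(Q^s)^{[1]})\to(\cP,Q^s).$$
Since $\mathcal{O}(-1)$ is trivial on $\Spec R[s]$, the underlying functor of $U$ is
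restriction of scalars along $R\to R[s]$. In particular, it is t-exact and
conservative.

\begin{proposition}\label{prop:devissage}
The functor $U$ induces an equivalence on $\bL$.
\end{proposition}

\begin{proof}
For a constructible closed subset $Z\subset\Spec R$, let $\cP_Z\subset\cP$ consist of
the complexes with homology supported in $Z$, and let $\cN_Z=U^{-1}\cP_Z$. These thick
subcategories are stable under duality and truncation. Call $Z$ \emph{good} if
$\bL(\cN_Z)\to\bL(\cP_Z)$ is an equivalence. The empty set is good. We want to show
that $\Spec R$ is good.

Let $Z\neq\emptyset$ and $c=\grade Z$, which is finite by Lemma \ref{lem:Ext} (3). The
constructible closed subsets $Z'\subset Z$ of grade $>c$ are stable under finite
unions. Let $\cP'$ and $\cN'$ be the filtered unions of the corresponding categories
$\cP_{Z'}$ and $\cN_{Z'}$. We claim that
$$\bar U:\cN_Z/\cN'\to\cP_Z/\cP'$$
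induces an equivalence on $\bL$.

To prove the claim, shift both Poincar\'e structures by $c$, which is harmless by
(F2). The duality on $\cP_Z$ is now $\RHom_R(-,R)[c]$. It sends connective objects to
objects with homology in degrees $\leq c$. Applying $U$ shows the same for $\cN_Z$. The
subcategories $\cP'$ and $\cN'$ consist of the objects whose homology modules have
support of grade $>c$ in $\Spec R$, and such modules form Serre subcategories of the
hearts. By Lemma \ref{lem:quotient}, both quotients have bounded t-structures and
carry homotopy symmetric Poincar\'e structures. Let $\cB$ be the heart of $\cN_Z/\cN'$
and $\cA$ the heart of $\cP_Z/\cP'$.

For a finitely presented module $M$ supported in $Z$, we have
$H_jDM=\Ext_R^{c-j}(M,R)$. By Lemma \ref{lem:Ext}, this module is zero for $j>0$ and
has support of grade $>c$ for $j<0$. So the duality preserves $\cA$. As $\bar U$ is
t-exact, conservative and compatible with the dualities, the duality also preserves
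$\cB$. By Lemma \ref{lem:heart}, the claim is reduced to the statement that
$W^\pm(\cB)\to W^\pm(\cA)$ is bijective.

Multiplication by $s$ is a natural endomorphism of the objects of $\cB$. It is
nilpotent on each object, and $D(s_M)=s_{DM}$. The objects on which it vanishes form a
full subcategory $\cB_0$, stable under duality and subquotients. The exact functor
$\bar U:\cB\to\cA$ detects zero objects, so it is faithful. Letting $s$ act by zero
defines a section of it, which is therefore fully faithful. The essential image of
this section is $\cB_0$: if $s$ vanishes on the image of a module $M$ in $\cB$, then
$M\to M/sM$ is an isomorphism in $\cB$. Hence $\bar U:\cB_0\to\cA$ is an equivalence
of abelian categories with duality, and the composition
$$W^\pm(\cB_0)\to W^\pm(\cB)\to W^\pm(\cA)$$
is bijective.

It remains to see that the first map is surjective. Let $M\in\cB$ carry a
non-degenerate form, and suppose that $s^k=0$ on $M$ with $k\geq2$. The subobject
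$J=s^{k-1}M$ has orthogonal $J^\perp=\ker(s^{k-1})$, which contains $J$. The form on
$M$ is Witt equivalent to the induced form on $J^\perp/J$, because $J^\perp$ is a
Lagrangian in their difference. Now $s^{k-1}=0$ on $J^\perp/J$, and induction on $k$
finishes the proof of the claim.

By the claim and (F2), a non-empty $Z$ is good if all constructible closed
$Z'\subset Z$ of strictly larger grade are good. If $\Spec R$ were not good, we would
therefore find a chain $Z_0\supset Z_1\supset\cdots$ of closed sets which are not
good, with $\grade Z_j\geq j$. These sets are non-empty, so by quasi-compactness they
have a common point $\fp$. By Lemma \ref{lem:Ext} (3), the ring $R_\fp$ would have
infinite weak dimension, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings} (2) and (3)]
By (F7), the functor $\Perf(\PP^1_R)/\cN\to\Perf(R[t])$ is fully faithful. A finitely
presented $R[t]$-module extends to a finitely presented sheaf on $\PP^1_R$, and this
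sheaf is perfect because both charts are c-regular. So the functor is essentially
surjective, and (F7) and (F2) give a fibre sequence
$$\bL(\cN,Q^s)\to\bL^s(\PP^1_R)\to\bL^s(R[t]).$$
By Proposition \ref{prop:devissage} and the first part of (F7), the map
$\bL^s(R)\oplus\bL(\cN,Q^s)\to\bL^s(\PP^1_R)$ given by $p^*$ and the inclusion is an
equivalence. Hence $\bL^s(R)\to\bL^s(R[t])$ is an equivalence.

The same argument recovers the known equivalence $\bK(R)\simeq\bK(R[t])$ \cite{Ger},
since $U$ induces an equivalence on $\bK$ by the theorem of the heart \cite{Bar} and
Quillen's d\'evissage. By (F1) we conclude that
\begin{equation}\label{eq:GWs}
\bGW(\Perf(R),(Q^s)^{[n]})\simeq\bGW(\Perf(R[t]),(Q^s)^{[n]})\qquad(n\in\Z).
\end{equation}
By (F1) and part (1) of the theorem, $GW\to\Omega^\infty\bGW^s$ is an equivalence on
c-regular rings. This proves (2).

If $\Spec R$ is stably regular, then (2) gives $GW(R)\simeq GW(\Delta^nR)$ for all
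$n$, so that $GW(R)\simeq GW(\Delta R)$. Now (3) follows from Proposition
\ref{prop:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F6), the map $GW\to GW(\A^1\times-)$ is a map of Nisnevich sheaves on smooth
$S$-schemes. It is an equivalence on affine schemes by Theorem \ref{thm:rings} (2),
and hence an equivalence. Thus $GW_i(X)=[X_+\wedge S^i,GW]_{\Ho(S)}$. Proposition
\ref{prop:Delta} completes the proof.
\end{proof}

We now show that the change of models was necessary.

\begin{proposition}\label{prop:fail}
Let $S$ be a stably regular scheme with a residue field $k$ of characteristic $2$.
Then neither $\Z\times GrO_\bullet\to GW$ nor $\Z\times B_{et}O\to GW$ is an
isomorphism in $\Ho(S)$.
\end{proposition}

\begin{proof}
The map from a presheaf to its motivic localization is surjective on Nisnevich sheaves
of components. Indeed, the localization is obtained by iterating sheafification and
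$F\mapsto|F(\Delta^\bullet\times-)|$; compare \cite[\S2, Corollary 3.22]{MV}. We have
just seen that $GW$ is local. If one of the two maps were an isomorphism, the class
$\langle t\rangle-\langle1\rangle$ on $\mathbb{G}_{m,S}$ would lift to its source on a
Nisnevich cover, and hence over the residue field $K=k(t)$. This would give an inner
product space $E$ over $K$ with discriminant $t\in K^\times/K^{\times2}$ which either
embeds isometrically in some $H^m_K$ or becomes isometric to some $H^n$ over the
separable closure of $K$.

In the first case, all values $\ffi(x,x)$ of the diagonalizable form
$E\perp\langle1\rangle$ are squares, so its discriminant is a square in $K$. In the
second case, the discriminant is a square in the separable closure. But $t$ is a
square in neither field.
\end{proof}

\section{Singular schemes}

Let $\mathbb{GW}^s$ be the Karoubi-localizing version of $\bGW^s$. The two agree on
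schemes whose negative $K$-groups vanish \cite[\S1]{HL}. Homotopy hermitian $K$-theory
is the spectrum
$$KQ(X)=|\mathbb{GW}^s(\Delta^\bullet\times X)|,$$
and there is a natural map $GW\to\Omega^\infty KQ$. The theory $KQ$ is represented by
a motivic spectrum which is stable under arbitrary base change
\cite[Proposition 8.2.1]{CHN}, \cite[Theorem 1.4]{HL}.

Call a presheaf \emph{finitary} if it turns cofiltered limits of schemes with affine
transition maps into colimits. Let $\Sch_S$ be the category of finitely presented
$S$-schemes. Stability under base change implies that $KQ$ is finitary
\cite[Appendix C]{Hoy} and that it is a cdh sheaf on $\Sch_\Z$
\cite[Proposition 3.7]{Cis}. By noetherian approximation of Nisnevich squares and
abstract blow-up squares, it is then a cdh sheaf on every $\Sch_S$. The presheaf $GW$
is finitary as well. On affine schemes this follows from (F5), and in general from
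Zariski descent.

\begin{lemma}\label{lem:KQ}
If $X$ is stably regular, then $GW(X)\to\Omega^\infty KQ(X)$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides are Zariski sheaves, so let $X=\Spec R$, and let $A=\Delta^nR$. For
$j\geq1$, the group $K_{-j}(A)$ is a quotient of the cokernel of
$$K_0(A[t_1,\dots,t_j])\to K_0(A[t_1^{\pm1},\dots,t_j^{\pm1}]).$$
This map is surjective, because both rings are c-regular and finitely presented
modules extend along localizations. So $\mathbb{GW}^s(A)=\bGW^s(A)$, and
\eqref{eq:GWs} gives $KQ(R)\simeq\bGW^s(R)$. By (F1) and Theorem \ref{thm:rings} (1),
the infinite loop space of this spectrum is $GW(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cdh}]
The $\infty$-topos of cdh sheaves on $\Sch_\Z$ is hypercomplete \cite[\S2.4]{EHIK},
and the henselian valuation rings give a conservative family of points \cite{GK}. The
stalk of a finitary presheaf at such a ring is its value on that ring. By Lemmas
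\ref{lem:examples} and \ref{lem:KQ}, the map $GW\to\Omega^\infty KQ$ is therefore a
cdh local equivalence on $\Sch_\Z$.

By noetherian approximation, the restriction of a finitary presheaf to $\Sch_S$ is the
left Kan extension of its restriction to $\Sch_\Z$ along the base change functor. This
functor preserves finite limits and cdh covers, so the Kan extension preserves cdh
local equivalences. Thus $\Omega^\infty KQ$ is the cdh sheafification of $GW$ on
$\Sch_S$. It is $\A^1$-invariant by construction, whence
$KQ_i(X)=[X_+\wedge S^i,GW]_{\Ho^{cdh}(S)}$. Proposition \ref{prop:Delta} and Lemma
\ref{lem:KQ} give the remaining assertions.
\end{proof}

\section{Geometric models for the shifted spaces}

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
Let $\Spec R$ be smooth over $S$. By (F1) and (F2), the fibre of
$$\bGW(\Perf(R),(Q^g)^{[n]})\to\bGW(\Perf(R),(Q^s)^{[n]})$$
is the $n$-fold suspension of the fibre in Theorem \ref{thm:rings} (1). So this map is
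injective on $\pi_i$ for $i\geq n-2$. The target is homotopy invariant by
\eqref{eq:GWs}. A subfunctor of a homotopy invariant functor is homotopy invariant,
since evaluation at $t=0$ is then both injective and split surjective. Together with
(F6) this proves the first assertion.

Let $B_{Zar}GL$ and $B_{Zar}Sp$ be the analogues of $\cS_\bullet$ for vector bundles
and for non-degenerate alternating forms. These are Zariski locally equivalent to
$BGL$ and $BSp$. Over a ring, every vector bundle is a summand of a trivial one, and
every non-degenerate alternating form is a summand of a standard one. With (F5), the
proof of Proposition \ref{prop:Delta} therefore gives $\Delta$-equivalences
$$\uZ\times B_{Zar}GL\to K,\qquad\uZ\times B_{Zar}Sp\to GW^2.$$
This settles the case of $GW^2$. It also follows that $\pi_0B_{Zar}GL(R)$ and
$\pi_0B_{Zar}Sp(R)$ are the rank zero parts of $K_0(R)$ and $GW^2_0(R)$. In
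particular, they are homotopy invariant.

Now consider the fibre sequences of presheaves
\begin{gather*}
Sp\to *\to B_{Zar}Sp,\qquad Sp/GL\to B_{Zar}GL\to B_{Zar}Sp,\\
GL/Sp\to B_{Zar}Sp\to B_{Zar}GL,\qquad(GL/O)_{fppf}\to B_{fppf}O\to B_{Zar}GL,
\end{gather*}
in which each quotient is the colimit of the sheaf quotients of finite rank. Evaluate
them at $\Delta^\bullet R$. The simplicial set of components of each base is constant.
We may thus restrict to the components of the base points, and the
Bousfield-Friedlander theorem \cite[Theorem IV.4.9]{GJ} shows that the realizations
are again fibre sequences.

The hyperbolic and forgetful maps are injective on ranks, so their fibres do not change
on passing to the parts of rank zero. Hence the four fibres, evaluated at $\Delta R$,
are the values at $R$ of
$$\Omega_{S^1}GW^2,\quad\fib(K\to GW^2),\quad\fib(GW^2\to K),\quad\fib(GW^0\to K).$$
By (F1), the last three are $GW^1$, $\Omega_{S^1}GW^3$ and $\Omega_{S^1}GW^1$.
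\end{proof}

\appendix

\section{Complexes and dualities}\label{app}

This appendix contains standard material, in the generality in which we use it. Let $R$
be any ring and $Z=V(f_1,\dots,f_r)$. Let $R\Gamma_ZR=\bigotimes_j(R\to R[1/f_j])$ be
the \v{C}ech complex. The \emph{grade} of $Z$ is the least $i$ with
$H^i(R\Gamma_ZR)\neq0$, and $\grade\emptyset=\infty$. It depends only on $Z$ and
equals the Koszul grade of $(f_1,\dots,f_r)$; see \cite[\S9.1]{BH} and
\cite[\S2]{HM}. It satisfies $\grade(Z\cup Z')=\min(\grade Z,\grade Z')$. For a finite
cover of $\Spec R$ by principal open sets, it is the minimum of the grades computed on
the members of the cover.

\begin{theorem}[Buchsbaum-Eisenbud, Northcott {\cite[Theorem 9.1.6]{BH}}]\label{thm:BE}
Let $0\to P_l\to\cdots\to P_0$ be a complex of finitely generated free modules over any
ring, with differentials $d_i:P_i\to P_{i-1}$. Put
$r_i=\sum_{j\geq i}(-1)^{j-i}\rk P_j$, and let $Z_i$ be the vanishing locus of the
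$r_i$-minors of $d_i$. The complex is exact in positive degrees if and only if
$\grade Z_i\geq i$ for all $i\geq1$.
\end{theorem}

\begin{lemma}\label{lem:Lazard}
Let $G$ be a complex of flat modules concentrated in degrees $[a,b]$. Every map from a
perfect complex to $G$ factors through a complex $Y$ of finitely generated free
modules concentrated in degrees $[a,b]$.
\end{lemma}

\begin{proof}
Represent the map by a chain map $P\to G$, where $P$ is a bounded complex of finitely
generated projective modules. Put $Y_j=0$ for $j>b$, and suppose that $P\to Y\to G$
has been constructed in degrees $>j$. The push-out of
$P_j\leftarrow P_{j+1}\to Y_{j+1}/dY_{j+2}$ is finitely presented and maps to $G_j$.
By Lazard's theorem this map factors through a finitely generated free module $Y_j$,
which we take to be zero if $j<a$. This extends the factorization to degree $j$.
\end{proof}

In the last two lemmas, $\cC$ is a stable $\infty$-category with a bounded t-structure
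and a duality $D$. It carries the homotopy symmetric structure
$Q(x)=\map(x,Dx)^{hC_2}$.

\begin{lemma}\label{lem:quotient}
Assume that $D(\cC_{\geq0})\subset\cC_{\leq c}$ for some $c$. Let $\cC'$ consist of
the objects with homology in a given Serre subcategory of the heart, and assume that
$\cC'$ is stable under $D$. Then $\cC/\cC'$ has a bounded t-structure for which the
projection is t-exact, and its heart is the Serre quotient. The induced Poincar\'e
structure on $\cC/\cC'$ is homotopy symmetric.
\end{lemma}

\begin{proof}
For the t-structure see \cite[Proposition 2.20]{AGH}. For $x\in\cC$, the value of the
induced Poincar\'e structure and the spectrum $\map_{\cC/\cC'}(x,Dx)$ are the filtered
colimits
$$\colim_{y\to x}\bigl(\map_\cC(y,Dy)^{hC_2}\bigr)\qquad\text{and}\qquad
\colim_{y\to x}\map_\cC(y,Dy),$$
taken over the maps $y\to x$ with cofibre in $\cC'$. Suppose that $x\in\cC_{\geq k}$.
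If $y\to x$ is such a map, then so is $\tau_{\geq k}y\to x$. Hence the maps with
$y\in\cC_{\geq k}$ are cofinal. For these, $\map_\cC(y,Dy)$ has no homotopy above
degree $c-2k$. Homotopy fixed points for $C_2$ commute with filtered colimits of
spectra which are uniformly bounded above, and the lemma follows.
\end{proof}

For an abelian category $\cA$ with exact duality, let $W^+(\cA)$ and $W^-(\cA)$ be the
groups of non-degenerate symmetric and skew-symmetric forms, modulo those which have a
subobject equal to its own orthogonal.

\begin{lemma}[compare {\cite[\S1.3]{CDH3}}]\label{lem:heart}
Assume that $D$ preserves the heart $\cA$ of $\cC$. Then the odd $L$-groups of
$(\cC,Q)$ vanish, and there are natural isomorphisms $L_{4j}(\cC,Q)\cong W^+(\cA)$ and
$L_{4j+2}(\cC,Q)\cong W^-(\cA)$.
\end{lemma}

\begin{proof}
The shift functor identifies $Q^{[\pm2]}$ with the homotopy symmetric structure for
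the duality of the opposite sign. So it suffices to consider $L_0$ and $L_1$. We have
$D(\cC_{\geq k})=\cC_{\leq-k}$. Hence, for $w\in\cC_{\geq k}$, the spectrum $Q(w)$ has
no homotopy above degree $-2k$. For $w\in\cA$, the space $\Omega^\infty Q(w)$ is the
set of symmetric forms on $w$.

If $x$ is a Poincar\'e object of dimension $1$, we can therefore do surgery along
$\tau_{\geq0}x\to x$, and the result is $0$. If $x$ has dimension $0$, we can do
surgery along $\tau_{\geq1}x\to x$, and the result is $H_0x$. Thus $L_1=0$, and
$W^+(\cA)\to L_0$ is surjective. Finally, suppose that a form on $x\in\cA$ has a
Lagrangian $z\to x$ in $\cC$. Then $H_0z\to x\to DH_0z$ is exact, so the image of
$H_0z$ in $x$ equals its own orthogonal. This proves injectivity.
\end{proof}

\begin{thebibliography}{CDH{\etalchar{+}}20b}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AGH19]{AGH}
B.~Antieau, D.~Gepner, and J.~Heller.
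$K$-theoretic obstructions to bounded $t$-structures.
{\em Invent. Math.} 216, 2019.

\bibitem[BEH+21]{BEH}
T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo, and M.~Yakerson.
On the infinite loop spaces of algebraic cobordism and the motivic sphere.
{\em \'Epijournal G\'eom. Alg\'ebrique} 5, 2021.

\bibitem[BW02]{BW}
P.~Balmer and C.~Walter.
A Gersten-Witt spectral sequence for regular schemes.
{\em Ann. Sci. \'Ecole Norm. Sup.} 35, 2002.

\bibitem[Bar15]{Bar}
C.~Barwick.
On exact $\infty$-categories and the Theorem of the Heart.
{\em Compos. Math.} 151, 2015.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog.
{\em Cohen-Macaulay rings}, revised edition.
Cambridge University Press, 1998.

\bibitem[CDH+I]{CDH1}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin,
T.~Nikolaus, and W.~Steimle.
Hermitian $K$-theory for stable $\infty$-categories I: Foundations.
{\em Selecta Math.} 29, 2023.

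\bibitem[CDH+II]{CDH2}
The same authors.
Hermitian $K$-theory for stable $\infty$-categories II: Cobordism categories and
additivity. arXiv:2009.07224.

\bibitem[CDH+III]{CDH3}
The same authors.
Hermitian $K$-theory for stable $\infty$-categories III: Grothendieck-Witt groups of
rings. arXiv:2009.07225.

\bibitem[CHN24]{CHN}
B.~Calm\`es, Y.~Harpaz, and D.~Nardin.
A motivic spectrum representing hermitian $K$-theory. arXiv:2402.15136.

\bibitem[Cis13]{Cis}
D.-C. Cisinski.
Descente par \'eclatements en $K$-th\'eorie invariante par homotopie.
{\em Ann. of Math.} 177, 2013.

\bibitem[EKM08]{EKM}
R.~Elman, N.~Karpenko, and A.~Merkurjev.
{\em The algebraic and geometric theory of quadratic forms}.
Amer. Math. Soc., 2008.

\bibitem[EHIK21]{EHIK}
E.~Elmanto, M.~Hoyois, R.~Iwasa, and S.~Kelly.
Cdh descent, cdarc descent, and Milnor excision.
{\em Math. Ann.} 379, 2021.

\bibitem[GK15]{GK}
O.~Gabber and S.~Kelly.
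Points in algebraic geometry.
{\em J. Pure Appl. Algebra} 219, 2015.

\bibitem[Ger74]{Ger}
S.~M. Gersten.
$K$-theory of free rings.
{\em Comm. Algebra} 1, 1974.

\bibitem[Gla89]{Glaz}
S.~Glaz.
{\em Commutative coherent rings}.
Lecture Notes in Math. 1371, Springer, 1989.

\bibitem[GJ99]{GJ}
P.~G. Goerss and J.~F. Jardine.
{\em Simplicial homotopy theory}.
Birkh\"auser, 1999.

\bibitem[HM07]{HM}
T.~D. Hamilton and T.~Marley.
Non-Noetherian Cohen-Macaulay rings.
{\em J. Algebra} 307, 2007.

\bibitem[HS21]{HS}
F.~Hebestreit and W.~Steimle.
Stable moduli spaces of hermitian forms. arXiv:2103.13911.

\bibitem[Hoy14]{Hoy}
M.~Hoyois.
A quadratic refinement of the Grothendieck-Lefschetz-Verdier trace formula.
{\em Algebr. Geom. Topol.} 14, 2014.

\bibitem[HJNY22]{HJNY}
M.~Hoyois, J.~Jelisiejew, D.~Nardin, and M.~Yakerson.
Hermitian $K$-theory via oriented Gorenstein algebras.
{\em J. Reine Angew. Math.} 793, 2022. arXiv:2103.15474.

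\bibitem[HL25]{HL}
M.~Hoyois and M.~Land.
Grothendieck-Witt theory of derived schemes. arXiv:2508.08905.

\bibitem[KM21]{KM}
S.~Kelly and M.~Morrow.
$K$-theory of valuation rings.
{\em Compos. Math.} 157, 2021.

\bibitem[KST18]{KST}
M.~Kerz, F.~Strunk, and G.~Tamme.
Algebraic $K$-theory and descent for blow-ups.
{\em Invent. Math.} 211, 2018.

\bibitem[KR24]{KR}
K.~A. Kumar and O.~R\"ondigs.
A cellular absolute motivic ring spectrum representing Hermitian $K$-theory.
arXiv:2411.14857.

\bibitem[Kun69]{Kunz}
E.~Kunz.
Characterizations of regular local rings of characteristic $p$.
{\em Amer. J. Math.} 91, 1969.

\bibitem[Li26]{Li}
Y.~Li.
Quillen's local parameter conjecture in dimension four. arXiv:2610.13469.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky.
$\A^1$-homotopy theory of schemes.
{\em Publ. Math. IH\'ES} 90, 1999.

\bibitem[PW10]{PW}
I.~Panin and C.~Walter.
On the motivic commutative ring spectrum $BO$. arXiv:1011.0650.

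\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro.
Dimension projective finie et cohomologie locale.
{\em Publ. Math. IH\'ES} 42, 1973.

\bibitem[QSS79]{QSS}
H.-G. Quebbemann, W.~Scharlau, and M.~Schulte.
Quadratic and Hermitian forms in additive and abelian categories.
{\em J. Algebra} 59, 1979.

\bibitem[Sch25]{Sch}
M.~Schlichting.
Symmetric versus genuine symmetric forms in Hermitian $K$-theory. arXiv:2503.14288.

\bibitem[ST15]{ST}
M.~Schlichting and G.~S. Tripathi.
Geometric models for higher Grothendieck-Witt groups in $\A^1$-homotopy theory.
{\em Math. Ann.} 362, 2015. arXiv:1309.5818.

\end{thebibliography}

\end{document}
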